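\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\var}[1]{\mathit{#1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Order-Preserving Byzantine Renaming\\ with Optimal Namespace in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In order-preserving renaming, $N$ processes replace their identifiers by names from a small range without changing their relative order. We study this problem in synchronous message-passing systems with up to $t<N/3$ Byzantine processes, where Denysyuk and Rodrigues achieved $N+t-1$ names in $O(\log t)$ steps. For every $N>3t$ we determine the optimal namespace exactly and the optimal deterministic step complexity up to a constant factor. The namespace has size $N+\max\{0,\max_{g\ge4}\lfloor (gt-N)/(g^2-3g+1)\rfloor\}$, which is $N+\lfloor (t-1)/5\rfloor$ when $N=3t+1$. The step complexity is $\Theta(\log N/\log(\frac Nt\log N))$. A single algorithm attains both bounds. In particular, $N$ names suffice if and only if $N\ge\lfloor (t+3)^2/4\rfloor$, and constant time is possible if and only if $t\le N^{1-\Omega(1)}$. This answers the two questions left open by Denysyuk and Rodrigues.
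\end{abstract}

\section{Introduction}\label{sec:intro}

In the renaming problem~\cite{abdpr}, $N$ processes start with distinct ids from a large range $[1\cdots N_{max}]$ and have to choose distinct names from a \emph{target namespace} $[1\cdots M]$. In the order-preserving variant, a process with a smaller id must choose a smaller name. The two main measures of a solution are the size $M$ and the number of communication steps.

We consider synchronous systems with up to $t$ Byzantine processes. Denysyuk and Rodrigues~\cite{dr} solved the problem for $N>3t$ with $M=N+t-1$ in $O(\log t)$ steps, and for $N>t^2+2t$ with $M=N$ in constant time. They asked whether $M=N$ can be achieved for all $N>3t$ without consensus, and whether constant time is possible with more than order $\sqrt N$ faults. Optimal bounds require us to overcome three obstacles.

$\bullet$ A process knows on which link a message arrived, but not who is at the other end. Hence $t$ faulty processes can present more than $t$ ids, and counting echoes only limits the surplus to $t^2/(N-2t)$. We keep an id only if it belongs to a group of $N-t$ purported processes that all claim to have heard from one another. Counting the ids that survive is an extremal problem on set systems, which we solve exactly.

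$\bullet$ Faulty processes can attach several different claims to one id, including the id of a correct process. We treat the claims as new identifiers and repeat. After a constant number of repetitions, the remaining ambiguity is too small to gain the adversary even one id.

$\bullet$ The fastest approximate agreement algorithms~\cite{fekete,bdh} recognize faulty senders by their publicly known identities, which are not available here. We let each process block links on its own, and charge each inconsistency to the links that it causes to be blocked.

\subsection*{Contributions}

Throughout, $t\ge1$, $N>3t$, and logarithms are in base $2$. With $g$ ranging over integers, define
\begin{align}
\kappa&=\max\Big\{0,\ \max_{g\ge4}\Big\lfloor\frac{gt-N}{g^2-3g+1}\Big\rfloor\Big\},\label{eq:kappa}\\
\rho&=\frac{\log N}{\log\theta},\qquad\text{where }\theta=\frac Nt\log N.\label{eq:rho}
\end{align}

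Our first contribution is a deterministic algorithm with target namespace $N+\kappa$ that runs in $O(\rho)$ steps (Theorem~\ref{thm:main}).

Our second contribution is that no algorithm uses fewer than $N+\kappa$ names, however long it runs (Theorem~\ref{thm:names}). The first question of~\cite{dr} therefore has a negative answer, even for algorithms that run consensus. For instance, $19$ processes with $6$ faults need $20$ names.

Our third contribution is that every algorithm takes $\Omega(\rho)$ steps, whatever its target namespace, when the original namespace is large enough (Theorem~\ref{thm:steps}). Together with the algorithm, this settles the second question.

Table~\ref{tab} compares special cases. For $\sqrt N\ll t\ll N$, the maximum in~\eqref{eq:kappa} is attained near $g=2N/t$, and $\kappa=(1+o(1))\,t^2/(4N)$. The improvements have a price: our messages are larger than those of~\cite{dr} by a factor of up to $O(N)$, and the optimal namespace uses local computation exponential in $t$. We have not optimized the constants in the step complexity.

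\begin{table}[t]
\caption{Comparison for $N>3t$. The last column is tight.}\label{tab}
\centering\scriptsize
\begin{tabular}{lll}
\hline
 & \cite{dr} & This paper\\
\hline
Names, $N=3t+1$ & $N+t-1$ & $N+\lfloor (t-1)/5\rfloor$\\
Steps, $N=3t+1$ & $O(\log t)$ & $\Theta(\log t/\log\log t)$\\
$N$ names when & $N>t^2+2t$ & $N\ge\lfloor (t+3)^2/4\rfloor$\\
Constant time when & $N>t^2+2t$ & $t\le N^{1-\Omega(1)}$\\
\hline
\end{tabular}
\end{table}

\subsection*{Paper Organization}

Section~\ref{sec:model} defines the model and Section~\ref{sec:rw} reviews earlier work. Section~\ref{sec:alg} presents the algorithm. Sections~\ref{sec:names} and~\ref{sec:steps} give the two lower bounds, and Section~\ref{sec:concl} concludes. All lemmas are proved in the appendices.

\section{Model and Problem Definition}\label{sec:model}

We use the model of~\cite{dr,obg}. There are $N$ processes in a complete network with reliable links, and $N$, $t$ and $N_{max}$ are known. Each process numbers its links $1,\dots,N$, where link $N$ leads to itself. The numbering is otherwise arbitrary. In each synchronous \emph{step}, a process sends one message on each link and then receives at most one on each link. To \emph{broadcast} is to send the same message on all $N$ links.

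Correct processes run the same deterministic algorithm. They have distinct ids, and initially each knows only its own. Up to $t$ processes are faulty; they may collude and send arbitrary messages. There are no signatures. An algorithm solves order-preserving renaming with target namespace $M$ if every execution satisfies:
\begin{itemize}
\item \emph{Termination:} every correct process outputs a name.
\item \emph{Validity:} these names are integers in $[1\cdots M]$.
\item \emph{Order-preservation:} if $p,q$ are correct and $id_p<id_q$, then the name of $p$ is smaller than the name of $q$.
\end{itemize}
The last condition implies uniqueness. Renaming is \emph{strong} if $M=N$.

We write $n=N-t$, so that $n\ge 2t+1$. Since $gt-N<(g-3)t$ and $5(g-3)\le g^2-3g+1$, we always have
\begin{equation}\label{eq:fifth}
\kappa<t/5.
\end{equation}
For $N=3t+1$, this and the choice $g=4$ give $\kappa=\lfloor (t-1)/5\rfloor$. Also, $6\le\theta\le N^2$, so $\frac12\le\rho\le\log N$.

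\section{Related Work}\label{sec:rw}

Attiya et al.~\cite{abdpr} introduced renaming for asynchronous systems with crashes. For synchronous systems with crashes, Chaudhuri, Herlihy and Tuttle~\cite{cht} gave a strong renaming algorithm with $O(\log N)$ steps. Their matching lower bound concerns comparison-based wait-free algorithms, so it does not apply when $t<N/3$. Okun~\cite{okun} obtained strong order-preserving renaming in the same time by means of approximate agreement (AA)~\cite{dlpsw}. Alistarh et al.~\cite{aagt} made that algorithm early deciding.

Okun, Barak and Gafni~\cite{obg} studied Byzantine renaming without order preservation and gave an $O(\log N)$-step algorithm for $N>3t$. The work closest to ours is~\cite{dr}, whose bounds are, to our knowledge, the best so far for the order-preserving problem in this model. From it we take the division into two phases, the sets \emph{timely} and \emph{accepted} with their counting argument, and the stretching of ranks. The same authors showed that $N>3t$ is necessary for order preservation~\cite{dr2}. Bai et al.~\cite{bai} obtain strong Byzantine renaming with little communication in a stronger model, with message authentication and shared randomness.

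For AA with known identities, Fekete~\cite{fekete} determined the optimal convergence rate. Ben-Or, Dolev and Hoch~\cite{bdh} attained it for $N>3t$ by repeating gradecast~\cite{fm} and ignoring senders that have been exposed. Our approximation phase adapts their method. Our bound on steps uses Fekete's chain of executions, which has also been applied to AA on graphs~\cite{fgpr}. Renaming has no unanimity condition to fix the ends of that chain, so we combine it with a sliding window of ids.

Our namespace bound runs the algorithm in a system with too many processes, in the style of Fischer, Lynch and Merritt~\cite{flm}. Okun~\cite{imp} used surplus copies of processes to bound the order-preserving namespace in a different model, where an external adversary impersonates processes. The set system that we use resembles the extremal examples for independent domination in graphs of given minimum degree~\cite{favaron,gk}.

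\section{Optimal Order-Preserving Renaming}\label{sec:alg}

In this section $M=N+\kappa$. The algorithm, shown in Alg.~\ref{alg:main}, has two phases. The id selection phase takes constant time. It gives each correct process a set of ids containing all correct ids, in such a way that the union of these sets has at most $M$ elements. In the approximation phase, the processes approximately agree on a weight for each id. A process then derives its name from the total weight of the ids up to its own.

Both phases use the procedure \textsc{Exchange} of Alg.~\ref{alg:ex}, a gradecast in which values are not attributed to senders. The caller supplies a value and a rule for admitting the values that it receives. Malformed messages are treated as missing.

\begin{algorithm}[t]
\caption{Procedure \textsc{Exchange}$(v)$}\label{alg:ex}
\footnotesize
\begin{algorithmic}[1]
\STATE \textbf{Step 1:} broadcast $v$
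\STATE $\var{direct}:=$ the set of received values that are admitted
\STATE \textbf{Step 2:} broadcast $\var{direct}$
\STATE $\var{ready}:=$ the values reported in Step 2 on at least $n$ links
\STATE \textbf{Step 3:} broadcast $\var{ready}$
\STATE $\var{timely}:=$ the values reported in Step 3 on at least $n$ links
\STATE $\var{accepted}:=$ the values reported in Step 3 on at least $n-t$ links
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Order-preserving renaming with $M=N+\kappa$}\label{alg:main}
\footnotesize
\begin{algorithmic}[1]
\STATE $R:=40$; $J:=\lceil 8\rho\rceil$; $B:=JN^4$; $\delta:=1+\frac1{2M}$
\item[] \emph{// id selection phase}
\STATE $\var{label}:=\var{my\_id}$
\FOR{$r:=0$ to $R$}
\STATE \textsc{Exchange}$(\var{label})$, admitting the labels of level $r$; if $r>0$, only those whose list is contained in the previous set $\var{accepted}$
\STATE \textbf{if} $r<R$ \textbf{then} $\var{label}:=(\var{label},\ \var{direct}\cap\var{timely})$
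\ENDFOR
\STATE $\var{selected}:=$ the ids that occur in some world $Q\subseteq\var{accepted}$\label{ln:sel}
\item[] \emph{// approximation phase}
\STATE $w[x]:=B$ for $x\in\var{selected}$, and $w[x]:=0$ for other ids $x$
\FOR{$j:=1$ to $J$}
\STATE broadcast $w$
\STATE $\var{lo}:=$ the $(t+1)$th smallest received $w$
\STATE $\var{hi}:=$ the $(t+1)$th largest received $w$
\STATE broadcast $(\var{lo},\var{hi})$
\STATE $\var{low}:=$ the $(t+1)$th smallest received $\var{lo}$
\STATE $\var{vote}:=$ the $(2t+1)$th smallest received $\var{lo}$
\STATE $\var{high}:=$ the $(t+1)$th largest received $\var{hi}$
\STATE \textsc{Exchange}$((\var{my\_id},\var{vote}))$, admitting $(id,z)$ if it arrives on an unblocked link and $\var{low}\le z\le\var{high}$
\STATE block, permanently, each link that delivered a value outside $\var{timely}$ in Step 1 of this call
\STATE $w:=\lfloor\text{average of $z$ over all }(id,z)\in\var{accepted}\rfloor$
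\ENDFOR
\STATE \textbf{return} $\big\lfloor\delta\sum_{x\le\var{my\_id}}w[x]/B\big\rfloor$
\end{algorithmic}
\end{algorithm}

\subsection{Id Selection Phase}

A process describes what it has heard by a \emph{label}, a pruned form of its full-information view. A label of level $0$ is an id. A label of level $r+1$ is a pair $(a,S)$, where $S$ is a set of at most $N$ labels of level $r$ and $a\in S$. We call $S$ its \emph{list} and $a$ its \emph{parent}, and we call $(a,S)$ a \emph{child} of $a$. For a label $v$ of level $R$, let $v|_r$ be its ancestor of level $r$, with $v|_R=v$. The id of $v$ is $v|_0$.

A \emph{world} is a set $Q$ of $n$ labels of level $R$ with distinct ids such that, for all $u,v\in Q$ and all $r<R$, the label $u|_r$ is in the list of $v|_{r+1}$. The labels of any $n$ correct processes form a world. A process cannot tell which world is the real one, so it selects the ids of all the worlds that it sees. The number of these ids is limited because all worlds through a given label must fit into one list.

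\subsection{Approximation Phase}

The variables $w$, $\var{lo}$, $\var{hi}$, $\var{low}$, $\var{vote}$ and $\var{high}$ are sparse vectors indexed by ids, with integer entries in $[0,B]$. All operations on them are coordinatewise. In the first two steps of an iteration, a missing vector counts as zero.

When $N$ is close to $3t$, almost half of the accepted votes can be forged, so trimming the extremes would leave too few votes to average. Instead, the first two steps of an iteration give each process an interval $[\var{low},\var{high}]$ that contains all correct votes and lies within the range of the correct weights. Votes outside the interval are not admitted, which makes it safe to average all accepted votes. Two averages can then differ only through votes that some correct processes accept and others do not. Each such vote costs the adversary at least $n-t$ links. Blocking a link affects only the admission rule.

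\subsection{Correctness}

The lemmas below are proved in Appendix~\ref{app:a}, except for Lemma~\ref{lem:worlds}, which is proved in Appendix~\ref{app:b}. A faulty process may follow the algorithm, and each requirement of the problem involves at most two correct processes. We may therefore assume that exactly $n$ processes are correct. Subscripts indicate the owner of a variable.

A call of \textsc{Exchange} is \emph{proper} if every correct process admits the values sent by all correct processes.

\begin{lemma}\label{lem:ex}
In a proper call, for all correct $p$ and $q$:
\begin{enumerate}
\item[(a)] the value of $p$ is in $\var{direct}_q\cap\var{timely}_q$;
\item[(b)] $\var{timely}_p\subseteq\var{accepted}_q$;
\item[(c)] each value in $\var{accepted}_p$ is in $\var{direct}$ at $n-t$ or more correct processes;
\item[(d)] the correct processes together accept fewer than $n+2t$ values.
\end{enumerate}
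\end{lemma}

Next, no correct id is lost.

\begin{lemma}\label{lem:sel}
All calls in the id selection phase are proper, and every correct process selects every correct id.
\end{lemma}

The following purely combinatorial statement is the core of the analysis.

\begin{lemma}\label{lem:worlds}
Let $W$ be a set of fewer than $n+2t$ labels of level $R=40$. At most $N+\kappa$ distinct ids occur in the worlds contained in $W$.
\end{lemma}

It remains to show that the weights stay in range and converge.

\begin{lemma}\label{lem:range}
All calls in the approximation phase are proper. Fix an iteration and an id $x$, and let $I$ be the smallest interval containing the correct values $w[x]$ at its start. Then $z[x]\in I$ for every $(id,z)$ accepted by a correct process, and the new correct values $w[x]$ lie in $I$.
\end{lemma}

\begin{lemma}\label{lem:conv}
After $J$ iterations, $|w_p[x]-w_q[x]|\le 2B/N^4$ for all correct $p,q$ and all ids $x$.
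\end{lemma}

\begin{theorem}\label{thm:main}
For $N>3t$, Alg.~\ref{alg:main} solves order-preserving renaming with target namespace $N+\kappa$ in $O(\rho)$ steps.
\end{theorem}

\begin{IEEEproof}
\textbf{Termination.} Every correct process outputs a name after $3(R+1)+5J=123+5\lceil8\rho\rceil$ steps.

\textbf{Validity.} Let $U$ be the union of the sets $\var{selected}_p$ over correct $p$. By Lemmas~\ref{lem:ex}(d), \ref{lem:sel} and~\ref{lem:worlds}, $|U|\le M$. By Lemmas~\ref{lem:sel} and~\ref{lem:range}, the final weights satisfy $w_p[x]=B$ for correct ids $x$ and $w_p[x]=0$ for $x\notin U$. Thus $\sigma_p=\sum_{x\le id_p}w_p[x]/B$ lies in $[1,M]$. Hence $1\le\delta\sigma_p\le M+\frac12$, and the name $\lfloor\delta\sigma_p\rfloor$ is in $[1\cdots M]$.

\textbf{Order-preservation.} Let $p,q$ be correct with $id_p<id_q$. Since $M\le4N/3$ and $N\ge4$, we have $6M^2\le N^4$. By Lemma~\ref{lem:conv} and $w_q[id_q]=B$,
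\[
\sigma_q-\sigma_p\ \ge\ 1-\frac{2M}{N^4}\ \ge\ 1-\frac1{3M}.
\]
As $\delta(1-\frac1{3M})\ge1$, it follows that $\lfloor\delta\sigma_q\rfloor>\lfloor\delta\sigma_p\rfloor$.
\end{IEEEproof}

\subsection{Complexity Analysis}

If $t\le N^{1-\varepsilon}$ then $\rho\le1/\varepsilon$, and if $t>\sqrt N$ then $\rho=O(\log t/\log\log t)$. Correct processes send $O(N^2\rho)$ messages.

Every label nested inside a label that a correct process sends has been accepted by some correct process. By Lemma~\ref{lem:ex}(d) there are $O(N)$ such labels. Writing each once, with its list as a bit vector, takes $O(N^2+N\log N_{max})$ bits. A message of the second phase contains $O(N)$ vectors supported on $U$. So all messages have $O(N^2\log N+N\log N_{max})$ bits.

Local computation is polynomial except in Line~\ref{ln:sel}. A world is an $n$-clique in a graph with fewer than $n+2t$ vertices. Branching on non-edges, as for vertex cover, tests whether a label is in a world in time $4^t$ times a polynomial. Alternatively, one can select all ids accepted at level $0$. The count in the proof of Lemma~\ref{lem:ex}(d) then gives the namespace $M=N+\lfloor t^2/(N-2t)\rfloor$ of~\cite{dr}, in $O(\rho)$ steps and polynomial time.

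\section{Lower Bound on the Namespace}\label{sec:names}

We connect $N+\kappa$ copies of an algorithm so that any two with consecutive ids could both be correct in a real system. The next lemma, proved in Appendix~\ref{app:c}, provides the connections.

\begin{lemma}\label{lem:design}
If $\kappa\ge1$, there is a family of subsets of $\{1,\dots,N+\kappa\}$, each of size at least $n$, such that every element shares a set with at most $N-1$ other elements, and any two consecutive elements share a set.
\end{lemma}

\begin{theorem}\label{thm:names}
If $N_{max}\ge N+\kappa$, every order-preserving renaming algorithm has $M\ge N+\kappa$.
\end{theorem}

\begin{IEEEproof}
For $\kappa=0$, consider a fault-free execution. Otherwise take the family of Lemma~\ref{lem:design}, and run one copy of the algorithm with each id $1,\dots,N+\kappa$. Join two copies by a link if their ids share a set. Each copy needs at most $N-1$ links besides its self-loop. Nothing arrives on its unused links.

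Let $Q$ be a set in the family, so $n\le|Q|\le N$. Consider a real system whose correct processes are the copies in $Q$, with the same links among them, and whose other $N-|Q|\le t$ processes are faulty. Each member of $Q$ has exactly $N-|Q|$ further links, and we attach one to each faulty process. On these links the faulty processes send whatever arrives there in the large system. By induction on the steps, the members of $Q$ behave identically in the two systems. So they output names in $[1\cdots M]$ in the order of their ids.

Any two consecutive ids share a set. Hence the $N+\kappa$ names output in the large system are strictly increasing.
\end{IEEEproof}

\begin{corollary}\label{cor:strong}
For $N>3t$ and $N_{max}\ge N+\kappa$, strong order-preserving renaming is solvable if and only if $N\ge\lfloor(t+3)^2/4\rfloor$. In that case it is solvable in $O(1)$ steps.
\end{corollary}

\begin{IEEEproof}
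By~\eqref{eq:kappa}, $\kappa=0$ if and only if $g(t+3-g)\le N$ for all $g\ge4$. For $g\le3$ this inequality follows from $N\ge3t+1$. The maximum of $g(t+3-g)$ over the integers is $\lfloor(t+3)^2/4\rfloor$. When the condition holds, $t\le2\sqrt N$, and so $\rho=O(1)$.
\end{IEEEproof}

\section{Lower Bound on the Number of Steps}\label{sec:steps}

We repeatedly replace the smallest ids in the system by new largest ones. If the algorithm is too fast, each replacement forces the name at a fixed rank to increase.

Fix an algorithm and a numbering of the links. A \emph{state vector} assigns a local state to each process. We use the following form of Fekete's chain~\cite{fekete}, proved in Appendix~\ref{app:c}.

\begin{lemma}\label{lem:chain}
Let $a,a'$ be assignments of ids that differ only on a set $D$ of processes. Partition the processes into $g$ blocks, and let $r\ge1$ and $L=g^{r-1}$. There are state vectors $S_0,\dots,S_L$ and sets $F_1,\dots,F_L$, each the union of $D$ and at most $r-1$ blocks, such that:
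\begin{enumerate}
\item[(a)] $S_0$ and $S_L$ are reached after $r$ steps of the fault-free executions on $a$ and $a'$;
\item[(b)] for each $j$ and each choice of $s_p\in\{S_{j-1}(p),S_j(p)\}$ for the processes $p\notin F_j$, there is an execution with faulty set $F_j$ in which every $p\notin F_j$ has id $a(p)$ and is in state $s_p$ after $r$ steps.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:steps}
If $N_{max}\ge N+Mt$, every order-preserving renaming algorithm with target namespace $M$ takes more than $\rho/4$ steps in some execution.
\end{theorem}

\begin{IEEEproof}
Suppose that correct processes always decide within $r\le\rho/4$ steps. If $r=0$, the name is a strictly increasing function of the id, which is impossible as $N_{max}>M$. So $r\ge1$ and $\rho\ge4$.

\textbf{Parameters.} We have $\theta=N^{1/\rho}\le N^{1/4}$. Therefore $t\ge N^{3/4}$ and $4r\le\log N\le N^{1/4}$. Put $b=\lfloor t/r\rfloor\ge t/(2r)$ and $g=\lceil N/b\rceil$. Then $3r<g\le4Nr/t\le\theta$, so $L=g^{r-1}\le\theta^{\rho/4}=N^{1/4}$. Since $8r^2N^{1/4}\le N^{3/4}\le t$,
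\begin{equation}\label{eq:room}
(2r-1)(L+1)\le4rN^{1/4}\le b.
\end{equation}

\textbf{Sliding the ids.} Number the processes modulo $N$. For $0\le i\le M$, let the assignment $a_i$ use the ids $ib+1,\dots,ib+N$, giving id $x$ to process $x\bmod N$. Let $f_i$ be the name of the id $(i+1)b+1$ in the fault-free execution on $a_i$. We show that $f_i<f_{i+1}$ for all $i<M$. This gives $M+1$ distinct names, a contradiction.

The assignments $a_i$ and $a_{i+1}$ differ on the set $D$ of processes that hold the $b$ smallest ids of $a_i$. Form $g$ blocks according to the residue modulo $g$ of the id under $a_i$. Each block has at most $b$ processes, so Lemma~\ref{lem:chain} gives sets with $|F_j|\le rb\le t$.

By~\eqref{eq:room}, the ids $(i+1)b+1,\dots,(i+2)b$ contain $L+1$ disjoint runs of $2r-1$ consecutive ids. Number the runs $0,\dots,L$ in increasing order. The holders of the ids in a run are outside $D$ and in distinct blocks. So run $j$ has a holder $p_j\notin F_j\cup F_{j+1}$, where $F_0=F_{L+1}=\emptyset$.

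By Lemma~\ref{lem:chain}(b), $p_{j-1}$ and $p_j$ are both correct in an execution in which they reach $S_{j-1}(p_{j-1})$ and $S_j(p_j)$. Hence the names $y_j$ determined by the states $S_j(p_j)$ satisfy $y_0<\dots<y_L$. Order-preservation in the two fault-free executions gives $f_i\le y_0$ and $y_L<f_{i+1}$.
\end{IEEEproof}

Since $1/\rho=(\log(N/t)+\log\log N)/\log N$, Theorems~\ref{thm:main} and~\ref{thm:steps} give the following.

\begin{corollary}
Let $t=t(N)<N/3$, and let $N_{max}$ be arbitrarily large. Order-preserving renaming with a target namespace independent of $N_{max}$ is solvable in $O(1)$ steps if and only if $t\le N^{1-\varepsilon}$ for some $\varepsilon>0$ and all large $N$.
\end{corollary}

The convergence rate proved in~\cite{dr} can also be used to obtain constant time for $t\le N^{1-\varepsilon}$, with the larger namespace of that paper. What is new in this range is the optimal namespace, and the fact that the range cannot be extended.

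\section{Conclusions}\label{sec:concl}

For every $N>3t$, deterministic order-preserving Byzantine renaming requires exactly $N+\kappa$ names and $\Theta(\rho)$ steps. There is no asymptotic trade-off between the two: more time does not save a name, and more names save at most a constant factor in time.

We do not know whether $N+\kappa$ names can be achieved with polynomial local computation for all $t$, or with messages as short as those of~\cite{dr}. The step complexity of randomized algorithms is also not addressed here.

\appendices

\section{}\label{app:a}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:ex}]
(a) All $n$ correct processes admit the value of $p$, so they all report it in Steps 2 and 3.

(b) A timely value was reported in Step 3 by at least $n-t$ correct processes, and $q$ receives these reports.

(c) An accepted value was reported on $n-t>t$ links, so it is in $\var{ready}$ at some correct process. That process received it in Step 2 from at least $n-t$ correct processes.

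(d) Correct processes send at most $n$ values. In Step 1 they receive at most $nt$ messages from faulty processes, and by (c) every other accepted value uses at least $n-t$ of these messages. So there are at most $nt/(n-t)<2t$ other values.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sel}]
The call of level $0$ is proper. Suppose that the call of level $r<R$ is proper. By Lemma~\ref{lem:ex}(a,b), the list $\var{direct}_p\cap\var{timely}_p$ contains all correct labels of level $r$ and is contained in $\var{accepted}_q$ for every correct $q$. It has at most $N$ elements. So the next call is proper. It also follows that the correct labels of level $R$ form a world, and that every correct process accepts all of them.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:range}]
Assume inductively that no link between correct processes is blocked at the start of the iteration. We omit the coordinate $x$. Of the $N$ values received in a step, at most $t$ are faulty. Hence $\var{lo}_p,\var{hi}_p\in I$ for every correct $p$, and then also $\var{low}_p,\var{high}_p\in I$.

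Let $c$ be the $(t+1)$th smallest correct weight. At least $t+1$ correct weights are at most $c$, and at least $n-t\ge t+1$ are at least $c$. So $\var{lo}_p\le c\le\var{hi}_p$ for every correct $p$. Let $a$ be the $(t+1)$th smallest correct value of $\var{lo}$. For all correct $p,q$,
\[
\var{low}_q\le a\le\var{vote}_p\le c\le\var{high}_q.
\]
The second inequality holds because at most $2t$ received values of $\var{lo}$ are below $a$. The third holds because at least $n\ge2t+1$ of them are at most $c$.

Thus the call is proper, and by Lemma~\ref{lem:ex}(a) no link between correct processes becomes blocked. By Lemma~\ref{lem:ex}(c), each accepted vote was admitted by a correct process, so it lies in $I$. The endpoints of $I$ are integers, so the rounded averages also lie in $I$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:conv}]
Let $d_j$ be the number of pairs accepted in iteration $j$ by some but not all correct processes. By Lemma~\ref{lem:ex}(b), such a pair is timely at no correct process. By Lemma~\ref{lem:ex}(c), at least $n-t$ correct processes received it on an unblocked link, which they now block. Distinct pairs use distinct links, and only the $nt$ links to faulty processes are ever blocked. Therefore
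\[
\textstyle\sum_j d_j\le nt/(n-t)<2t<n.
\]

Fix a coordinate, and let $[\alpha,\beta]$ be its range at the start of iteration $j$. The pairs accepted by all correct processes include the $n$ correct pairs, which are distinct. Let $\bar z$ be the average vote in these commonly accepted pairs. Each correct process adds at most $d_j$ votes from $[\alpha,\beta]$ to them, so its average lies between $\bar z-\frac{d_j}n(\bar z-\alpha)$ and $\bar z+\frac{d_j}n(\beta-\bar z)$. After rounding, the new range has length at most $\frac{d_j}n(\beta-\alpha)+1$. By the AM--GM inequality, the final range has length at most
\[
B\prod_{j=1}^J\frac{d_j}n+J\ \le\ B\Big(\frac{2t}{nJ}\Big)^J+\frac B{N^4}.
\]
Finally, $\frac{nJ}{2t}\ge\frac{8N\rho}{3t}=\frac{8\theta}{3\log\theta}\ge\sqrt\theta$, and $\theta^{J/2}\ge\theta^{4\rho}=N^4$.
\end{IEEEproof}

\section{}\label{app:b}

We prove Lemma~\ref{lem:worlds} with the help of two auxiliary lemmas. Lemma~\ref{lem:cover} uses the minimax theorem to derive an inequality like the one in~\eqref{eq:kappa}, with a real number $\gamma$ in place of $g$. Lemma~\ref{lem:rect} supplies the extra term that lets us pass to an integer. This term is
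\[
\varphi(\gamma)=(\gamma-\lfloor\gamma\rfloor)(1-\gamma+\lfloor\gamma\rfloor).
\]
It satisfies $\varphi(\gamma)\le\frac14$ and $\varphi(\gamma)\le|\gamma-h|$ for every integer $h$. Moreover, $\gamma^2+\varphi(\gamma)$ is affine between consecutive integers.

\begin{lemma}\label{lem:rect}
Consider a finite bipartite graph between \emph{rows}, with positive weights $\mu$ of total $\gamma$, and \emph{columns}, with nonnegative weights $\nu$. Suppose that the neighborhood $\Gamma(\cdot)$ of every row and every column has weight at most $1$. For each row $v$, let $P_v\times T_v$ be a complete bipartite subgraph with $v\in P_v$ and $T_v\ne\emptyset$. Put $p_v=\mu(P_v)$, $q_v=\nu(T_v)$ and $e_v=(2-p_v-q_v)/p_v$. Then
\[
E:=\textstyle\sum_v\mu(v)e_v\ \ge\ \varphi(\gamma).
\]
\end{lemma}

\begin{IEEEproof}
Note that $p_v,q_v\le1$. Call $v$ \emph{good} if $e_v<\frac12$; then $p_v>\frac23$ and $q_v>\frac12$.

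Suppose that $u,v$ are good and $P_u$ meets $P_v$. Then $\nu(T_u\cup T_v)\le1$, so $T_u$ meets $T_v$. This gives $\mu(P_u\cup P_v)\le1$, and thus $\mu(P_u\cap P_v)>p_v-\frac13>p_v/2$. Two subsets of $P_v$ with more than half its weight intersect. Hence ``$P_u$ meets $P_v$'' is an equivalence relation on good rows.

From each class choose a row with the smallest $e_v$, and denote the chosen rows by $1,\dots,h$ (possibly $h=0$). The sets $P_1,\dots,P_h$ are disjoint. A row $v\in P_i$ is either not good or equivalent to $i$, so $e_v\ge e_i$. Let $Z$ be the set of rows outside all $P_i$, and let $b=\mu(Z)=\gamma-\sum_ip_i$. Then
\begin{equation}\label{eq:E1}
E\ge\sum_i(1-p_i)+\sum_i(1-q_i)+\sum_{v\in Z}\mu(v)e_v.
\end{equation}
In particular, $E\ge\sum_i(1-p_i)\ge h-\gamma$.

For $v\in Z$ let $d_v=\sum_i\nu(T_i\cap\Gamma(v))$. A column of $T_i$ has neighbors of total weight at most $1-p_i$ in $Z$. So $\sum_{v\in Z}\mu(v)d_v\le\sum_i(1-p_i)$, and~\eqref{eq:E1} gives
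\begin{equation}\label{eq:E2}
E\ge\sum_i(1-q_i)+\sum_{v\in Z}\mu(v)(e_v+d_v).
\end{equation}

Let $q=\min\{1,q_1,\dots,q_h\}>\frac12$, and consider $v\in Z$. If $P_v$ meets some $P_i$, then $\nu(T_v\cup T_i)\le1$, so $d_v\ge q_v+q_i-1$. As $e_v\ge1-q_v$, we get $e_v+d_v\ge q$. Otherwise $v$ is not good and $P_v\subseteq Z$. Then $e_v\ge\frac12$, and if $b\le\frac12$ then $e_v\ge(1-p_v)/p_v\ge1$.

If $b>\frac12$, \eqref{eq:E2} therefore gives $E\ge b/2>\frac14$. If $b\le\frac12$, it gives $E\ge1-q+bq\ge b\ge\gamma-h$, and so $E\ge|\gamma-h|$. In both cases $E\ge\varphi(\gamma)$.
\end{IEEEproof}

Given a family of sets, call two elements \emph{separated} if no set of the family contains both.

\begin{lemma}\label{lem:cover}
Consider a family of $n$-element sets whose union $V$ has $m=n+s$ elements. Suppose that each $v\in V$ is separated from exactly $k_v$ elements, where $k_v\ge k\ge1$. Let $0<\omega<n-s$. Then there are $\gamma>2$ and a probability distribution $\lambda$ on $V$ with all $\lambda(v)\le1/\omega$ such that, for $\bar k=\sum_v\lambda(v)k_v$,
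\[
\gamma s\ \ge\ m+\gamma(\gamma-2)\bar k+
\begin{cases}0&\text{if }\gamma<3,\\ k\varphi(\gamma)&\text{if }\gamma\ge3.\end{cases}
\]
\end{lemma}

\begin{IEEEproof}
\textbf{Choice of $\gamma$ and $\lambda$.} Among distributions on $V$ bounded by $1/\omega$, let $\lambda$ minimize $\max_Q\lambda(V\setminus Q)$, where $Q$ ranges over the family. The minimum is positive, since $k_v\ge1$ implies that some set misses $v$. Call it $1/\gamma$. By the minimax theorem, there is a distribution $\pi$ on the family such that, with $y_v=\pi\{Q:v\notin Q\}$, the sum $\sum_v\lambda(v)y_v$ equals $1/\gamma$ and is minimal among distributions bounded by $1/\omega$. Note that $\sum_vy_v=s$.

Let $X$ be the support of $\lambda$, let $\tau=\max_{v\in X}y_v$, and let $\varepsilon=\tau-1/\gamma\ge0$. By minimality, $y_v<\tau$ implies $\lambda(v)=1/\omega$. Therefore
\begin{equation}\label{eq:deficit}
\sum_v\max\{\tau-y_v,0\}=\omega\sum_v\lambda(v)(\tau-y_v)=\omega\varepsilon.
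\end{equation}
It follows that $s\ge m\tau-\omega\varepsilon\ge(m-\omega)\tau$. Since $m-\omega>2s$, we obtain $\tau<\frac12$, and hence $\gamma>2$.

\textbf{Counting.} For $u\in V$, let $P(u)$ be the set of elements of $X$ separated from $u$, and let $T(u)$ be the collection of sets that contain $u$. Let $C=\{u:P(u)\ne\emptyset\}$ and $c=|C|$. For $u\in C$ put
\[
p(u)=\gamma\lambda(P(u)),\qquad q(u)=\pi(T(u))/\tau.
\]
Every set in $T(u)$ misses all of $P(u)$. Hence $p(u)\le1$ and $q(u)\le1$. As $y_u=1-\tau q(u)$, \eqref{eq:deficit} gives
\begin{equation}\label{eq:s}
s\ge\sum_{u\in C}(1-\tau q(u))+(m-c)\tau-\omega\varepsilon.
\end{equation}
In particular, $s\ge c+\tau(m-\omega-2c)$. If $m-\omega-2c$ were negative, $\tau<\frac12$ would give $s\ge(m-\omega)/2$, which is false. So $m-\omega-2c\ge0$.

Substitute $\tau=1/\gamma+\varepsilon$ in~\eqref{eq:s}. The coefficient of $\varepsilon$ is at least $m-\omega-2c$, so we may drop that term. Multiplying by $\gamma$ gives
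\[
\gamma s\ge m+\sum_{u\in C}(\gamma-1-q(u)).
\]
Counting separated pairs gives $\sum_{u\in C}p(u)=\gamma\bar k$. Thus $\gamma s\ge m+\gamma(\gamma-2)\bar k+A$, where
\[
A=\sum_{u\in C}\big[(\gamma-2)(1-p(u))+1-q(u)\big]\ge0.
\]
This proves the case $\gamma<3$.

\textbf{The case $\gamma\ge3$.} Put $e(u)=(2-p(u)-q(u))/p(u)$. For $v\in X$, let $u_v$ minimize $e(u)$ among the $k_v\ge k$ elements separated from $v$. Then
\begin{align*}
A\ge\sum_{u\in C}p(u)e(u)&=\sum_{v\in X}\gamma\lambda(v)\sum_{u:\,v\in P(u)}e(u)\\
&\ge k\sum_{v\in X}\gamma\lambda(v)e(u_v).
\end{align*}
Apply Lemma~\ref{lem:rect} with rows $X$ weighted by $\gamma\lambda$, and with the sets of the family as columns, weighted by $\pi/\tau$. Join $v$ to $Q$ if $v\notin Q$. Neighborhoods have weight at most $1$ by the definitions of $\gamma$ and $\tau$. Taking $P_v\times T_v=P(u_v)\times T(u_v)$ gives $A\ge k\varphi(\gamma)$.
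\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:worlds}]
Let $\cK$ be the family of worlds contained in $W$. For a world $Q$, the set $Q|_r=\{v|_r:v\in Q\}$ has exactly $n$ elements, because the ids in $Q$ are distinct. For $\cG\subseteq\cK$, let $V_r(\cG)=\bigcup_{Q\in\cG}Q|_r$ and $m_r(\cG)=|V_r(\cG)|$. The difference $m_{r+1}(\cG)-m_r(\cG)$ is the sum, over $v\in V_r(\cG)$, of the number of children of $v$ in $V_{r+1}(\cG)$ minus one. So it is nonnegative, and it does not increase when $\cG$ shrinks. By the definition of a world:
\begin{itemize}
\item[$(*)$] If the sets $Q|_{r+1}$, $Q\in\cG$, have a common label, then its list contains $V_r(\cG)$, and so $m_r(\cG)\le N$.
\end{itemize}
Put $k=\kappa+1$, and suppose for a contradiction that $m_0(\cK)\ge N+k$.

\textbf{Three worlds.} Any two worlds $Q,Q'$ intersect, since $|W|<2n$. By $(*)$, $Q'|_{R-1}$ misses at most $t$ labels of $Q|_{R-1}$. As $n>2t$, any three worlds have a common label at level $R-1$. By $(*)$ again, any three worlds together have at most $N$ labels at level $R-2$, and hence at every lower level.

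\textbf{Choice of a level and a subfamily.} We have $m_{40}(\cK)-m_0(\cK)<n+2t-N=t$. So one of the twenty odd numbers $r\le39$ satisfies
\begin{equation}\label{eq:level}
m_{r+1}(\cK)-m_{r-1}(\cK)\le t/20.
\end{equation}
Let $\cG\subseteq\cK$ be minimal with $m_{r-1}(\cG)\ge N+k$. It also satisfies~\eqref{eq:level}. Since $r-1\le R-2$, it has more than three worlds.

Call a label of level $r-1$ \emph{private} if it occurs in only one world of $\cG$, and let $e$ be the smallest number of private labels in a world of $\cG$. Three worlds of $\cG$ have at least $n+2e$ labels of level $r-1$, so $e\le t/2$. By minimality, $m_{r-1}(\cG)-e\le N+\kappa$. Let $K=m_r(\cG)-N$. Using~\eqref{eq:fifth},
\[
k\le K\le\kappa+\tfrac t2+\tfrac t{20}\le\tfrac{3t}4.
\]

\textbf{Separated labels.} Consider the family $\{Q|_r:Q\in\cG\}$ on $V=V_r(\cG)$. In the notation of Lemma~\ref{lem:cover}, $m=N+K$ and $s=t+K$.

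Let $v\in V$. The list of $v$ omits at least $k$ labels of $V_{r-1}(\cG)$. Each of them has a child in $V$, and that child is separated from $v$. Thus $k_v\ge k$. If $v$ has only one child in $V_{r+1}(\cG)$, then $(*)$, applied to the worlds of $\cG$ through $v$, gives the stronger bound $k_v\ge K$. By~\eqref{eq:level}, at most $t/20$ labels $v$ have more than one child.

Apply Lemma~\ref{lem:cover} with $\omega=t/4$. This is allowed because $n-s\ge t+1-K>t/4$. The labels with more than one child have $\lambda$-weight at most $\frac15<\frac14$. Therefore
\[
\bar k\ge k+\tfrac34(K-k)\ge\tfrac34K.
\]

\textbf{The contradiction.} Let $\psi(\gamma)=\gamma-1-\frac34\gamma(\gamma-2)$. For every real $\gamma$,
\begin{equation}\label{eq:psi}
\psi(\gamma)\le\tfrac43(3-\gamma),
\end{equation}
because the difference $\frac34\gamma^2-\frac{23}6\gamma+5$ has negative discriminant.

If $\gamma<3$, then Lemma~\ref{lem:cover}, \eqref{eq:psi} and $K\le3t/4$ give
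\[
N\le\gamma t+K\psi(\gamma)\le\gamma t+(3-\gamma)t=3t,
\]
which is false.

If $\gamma\ge3$, then $\psi(\gamma)\le0$ by~\eqref{eq:psi}, and Lemma~\ref{lem:cover} gives
\begin{align*}
\gamma t-N&\ge(\gamma^2+\varphi(\gamma)-3\gamma+1)k-\psi(\gamma)(K-k)\\
&\ge(\gamma^2+\varphi(\gamma)-3\gamma+1)k.
\end{align*}
The first and last expressions are affine in $\gamma$ between consecutive integers. Hence $gt-N\ge(g^2-3g+1)k$ for some $g\in\{\lfloor\gamma\rfloor,\lceil\gamma\rceil\}$. For $g=3$ this contradicts $N>3t$. For $g\ge4$ it gives $k\le\kappa$, contrary to the choice of $k$.
\end{IEEEproof}

\section{}\label{app:c}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:design}]
Choose $g\ge4$ with $gt-N\ge(g^2-3g+1)\kappa$. Then $(g-3)\kappa<t$, so $(g-1)\kappa\le3(g-3)\kappa<N$. We can therefore split $N+\kappa$ elements into sets $C_1,\dots,C_g$ of size $\kappa$ and a set $Y$ of size $N-(g-1)\kappa$.

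Let $\ell=t-(g-2)\kappa$. The choice of $g$ says precisely that $g\ell\ge|Y|$. Split $Y$ into sets $Y_1,\dots,Y_g$ of size at most $\ell$, and define
\[
Q_i=C_i\cup(Y\setminus Y_i),\qquad i=1,\dots,g.
\]
These sets cover all elements, and $|Q_i|\ge N-(g-2)\kappa-\ell=n$. An element of $Y_i$ shares no set with any element of $C_i$. An element of $C_i$ shares none with any element of $C_j$ for $j\ne i$. So each element shares a set with at most $N-1$ others.

Join two elements if they share a set. This graph has minimum degree at least $n-1$, and $2(n-1)\ge N+t-1\ge N+\kappa-1$. By Dirac's theorem, a graph on $m$ vertices with minimum degree at least $(m-1)/2$ has a Hamiltonian path. Number the elements $1,\dots,N+\kappa$ along such a path.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:chain}]
For a state vector $U$, let $\mathrm{next}(U)$ be the result of one step in which every process follows the algorithm from its state in $U$.

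We use one observation. Suppose that $U$ and $U'$ agree outside a set $F$, and that an execution with faulty set $F$ leaves every $p\notin F$ in state $U(p)$. In the next step, the faulty processes can send to $p$ either the messages prescribed by $U$ or those prescribed by $U'$. They can thus move $p$ to $\mathrm{next}(U)(p)$ or to $\mathrm{next}(U')(p)$, separately for each $p\notin F$.

For $r=1$, apply the observation to the initial state vectors of $a$ and $a'$, with $F_1=D$.

Now suppose that $S_0,\dots,S_L$ and $F_1,\dots,F_L$ have been constructed for $r$. For each $j$ and each $0\le h\le g$, let $U_{j,h}$ agree with $S_j$ on the first $h$ blocks and with $S_{j-1}$ on the others. Since $U_{j,g}=U_{j+1,0}$, the vectors $\mathrm{next}(U_{j,h})$ form a sequence with $gL$ consecutive pairs. Its endpoints satisfy (a) for $r+1$.

To the pair $\mathrm{next}(U_{j,h-1}),\mathrm{next}(U_{j,h})$ assign the union $F$ of $F_j$ and block $h$. By (b) for $r$, some execution with faulty set $F_j$ leaves every $p\notin F_j$ in state $U_{j,h-1}(p)$. It is also an execution with faulty set $F$. The vectors $U_{j,h-1}$ and $U_{j,h}$ agree outside $F$, so the observation gives (b) for $r+1$.
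\end{IEEEproof}

\end{document}
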